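\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{\normalsize THE GROUP OF $C_7$-EQUIVALENCE CLASSES OF\\
SPATIAL THETA-CURVES IS ABELIAN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-15mm}

{\small
\begin{quote}
\begin{center}{\sc Abstract}\end{center}
Let $G_k$ be the group of $C_k$-equivalence classes of spatial
$\theta$-curves. Yasuhara showed that $G_k$ is nonabelian for $k\geq12$,
and asked for the least $k$ for which it is nonabelian. Results of Meilhan
and Yasuhara leave two candidates, $7$ and $8$. We prove that the answer is
$8$. In fact, every $2$-string link is $C_7$-equivalent to its reverse. We
also prove that, for $k\leq11$, Vassiliev invariants of order $\leq k-1$
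classify spatial $\theta$-curves, and string links with any number of
strands, up to $C_k$-equivalence. For string links this was known when
$k\leq5$, and when $k\leq 6$ in the case of two strands.
\end{quote}}

\head{1. The groups of $C_k$-equivalence classes}

We follow \cite{Y} for spatial $\theta$-curves and \cite{H} for claspers.
A {\it $C_k$-move} is surgery along a simple tree clasper with $k+1$ leaves.
Modulo $C_k$-moves, spatial $\theta$-curves form a group $G_k$ under vertex
connected sum \cite{Y}, and $m$-string links form a group $S_k(m)$ under
stacking \cite{H}. We write $[s]_k$ for the class of $s$.

Vassiliev invariants may take values in any abelian group. As in \cite{Y},
$v_{(k_1,\dots,k_l)}$ is the universal invariant of $\theta$-curves whose
alternating sum vanishes over any $l$ disjoint moves of types
$C_{k_1},\dots,C_{k_l}$, and $w_{(k_1,\dots,k_l)}$ is the universal
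additive one. The case $k_1=\dots=k_l=1$ is that of ordinary Vassiliev
invariants of order $\leq l-1$.

Yasuhara \cite{Y} proved that $G_k$ is abelian for $k\leq4$ and nonabelian
for $k\geq12$, and posed the problem of locating the change. Meilhan and
Yasuhara \cite[Theorems 1.2 and 1.3]{MY2} proved that $S_k(2)$ is abelian
for $k\leq6$ and nonabelian for $k\geq8$, the latter by a computation of
Duzhin and Karev \cite{DK}. They left $k=7$ open, showing that $S_7(2)$ is
abelian if it has no $2$-torsion. We settle this case.

\st{Theorem 1.1.} {\it The group $G_k$ is abelian if and only if $k\leq7$.
The same holds for $S_k(2)$.}

\medskip
The {\it axis} of $D^2\times[0,1]$ is the horizontal line through the
midpoints of the strands of the trivial $2$-string link. The {\it reverse}
$\sigma^*$ of a $2$-string link $\sigma$ is obtained by rotating it through
$\pi$ about the axis and reorienting the strands upwards. Since
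$(\sigma_1\sigma_2)^*=\sigma_2^*\sigma_1^*$, the commutativity of $S_7(2)$
is a consequence of the next theorem.

\st{Theorem 1.2.} {\it Every $2$-string link is $C_7$-equivalent to its
reverse. In particular, no Vassiliev invariant of order $\leq6$, with values
in any abelian group, detects the orientation of $2$-string links.}

\medskip
There is an invariant of order $7$ that does detect it \cite{DK}. Theorem 1.2
answers the question in \cite[Remark 1.4]{MY2} about $\Z/2$-valued
invariants of order $6$.

The Goussarov--Habiro conjecture \cite[Conjecture 6.13]{H} says that string
links with the same Vassiliev invariants of order $\leq k-1$ are
$C_k$-equivalent. It was proved for $k\leq5$ in \cite{MY1}, and for two
strands and $k\leq6$ in \cite{MY2}. The statement for $\theta$-curves was
proved in \cite{Y} under the hypothesis that $G_k$ is abelian. Our proof of
Theorem 1.2 uses the following result, which needs no such hypothesis.

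\st{Theorem 1.3.} {\it Let $s_1,s_2$ be two $m$-string links, or two spatial
$\theta$-curves, with the same Vassiliev invariants of order $\leq k-1$.

{\rm(1)} If $k\leq11$, then $s_1$ and $s_2$ are $C_k$-equivalent.

{\rm(2)} For every $k$, the order of $[s_1]_k[s_2]_k^{-1}$ is finite and has
no prime factor greater than $(k-1)/5$.}

\st{Corollary 1.4.} {\it Let $k=k_1+\dots+k_l$. The invariant
$v_{(k_1,\dots,k_l)}$ classifies spatial $\theta$-curves up to
$C_k$-equivalence if $k\leq11$. The invariant $w_{(k_1,\dots,k_l)}$ does so
if and only if $k\leq7$.}

\st{Remarks.} (1) Massuyeau \cite{Ma} recognized the Goussarov--Habiro
conjecture as a dimension subgroup problem and solved it over fields. The
finiteness in Theorem 1.3(2) follows from his work. We use his reduction,
together with the classification up to $C_5$-equivalence in \cite{MY1}.\\
(2) The idea of deducing commutativity from string links that equal their
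reverses is used in \cite{MY2} for $k=6$. For $k=7$ we reduce the question to
a single wheel with six legs, which has no symmetry. We then show that it is
nevertheless the leading term of a product of symmetric claspers.

\medskip
We do not prove the Goussarov--Habiro conjecture in general.

\st{Problem.} Does Theorem 1.3(1) hold for $k\geq12$?

\head{2. Dimension subgroups and Vassiliev invariants}

Let $J_n$ be the ideal spanned by singular string links with $n$ double
points, in the monoid ring of string links. Let $\omega$ be the full twist on
two strands. It is central among $2$-string links.

\st{Lemma 2.1.} {\it There is a monoid isomorphism $f\mapsto\sigma_f$ from
spatial $\theta$-curves to $2$-string links of linking number $0$. It induces
$S_k(2)\cong G_k\times\Z$ for $k\geq2$. If $f$ and $g$ have the same
Vassiliev invariants of order $\leq k-1$, then $\sigma_f-\sigma_g\in J_k$.}

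\st{Proof.} Collapse the bottom and the top of a $2$-string link to vertices,
and join them by an edge $e_3$ outside the cylinder. This is a surjective
homomorphism onto the $\theta$-curves. A $\theta$-curve determines its
preimage up to twists at the two vertices, that is, up to powers of $\omega$.
This defines $\sigma_f$.

A tree clasper for $f$ can be moved into the cylinder, by sliding its leaves
on $e_3$ past a vertex so that they encircle both strands. Surgery along it
preserves the $C_k$-equivalence class if it has $k+1$ leaves
\cite[Theorem 3.17]{H}. The second assertion follows.

In the same way, $k$ crossing changes on $f$ become $k$ disjoint sets of
crossing changes on $\sigma_f$. Each set alters the linking number by an
amount independent of the other sets, and we enlarge it by crossing changes
producing the compensating power of $\omega$. The alternating sum over the
$k$ sets lies in $J_k$. $\Box$

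\medskip
An {\it N-series} is a chain of groups $G=N_1\supset N_2\supset\cdots$ with
$[N_i,N_j]\subset N_{i+j}$. Let $I_n(G)\subset\Z G$ be spanned by the products
$(g_1-1)\cdots(g_s-1)$ with $g_i\in N_{n_i}$ and $\sum n_i\geq n$. Put
$I_n(G)=\Z G$ for $n\leq0$. Subgroups carry the induced series. The next lemma
uses standard methods from the theory of dimension subgroups; its case $r=1$,
$k=3$ is due to Hartl (see \cite[Section 2]{Ma}).

\st{Lemma 2.2.} {\it Suppose that $G$ is finitely generated, that $N_k=1$, and
that $N_j/N_{j+1}$ is torsion-free for $j<r$. Let $g\in G$ satisfy
$g-1\in I_k(G)$. Then the order of $g$ is finite and has no prime factor
greater than $(k-1)/r$. If $k\leq2r+1$, then $g=1$.}

\st{Proof.} We first reduce to the case $G=N_r$. Suppose that
$G=N_j\neq N_{j+1}$ with $j<r$. Choose a subgroup $H\supset N_{j+1}$ such that
$G/H$ is infinite cyclic, generated by the class of $t$. The linear extension
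of $G\to G/H$ kills $I_k(G)$, so $g\in H$. Put
\[K_n=\sum_{i\geq0}(t-1)^i\,\Z[t^{\pm1}]\,I_{n-ij}(H).\]
For $u\in I_n(H)$ we have $t^{-1}ut-u\in I_{n+j}(H)$ and
\[u(t-1)=(t-1)u+t(t^{-1}ut-u).\]
Hence $K_nK_{n'}\subset K_{n+n'}$. Also $N_n-1\subset K_n$, and so
$I_n(G)\subset K_n$. The linear map $t^ih\mapsto h$ $(h\in H)$ sends $K_n$
into $I_n(H)$. Therefore $g-1\in I_k(H)$. After finitely many such steps we
may assume that $G=N_r$.

Now $G$ has nilpotency class at most $c=\lfloor(k-1)/r\rfloor$. Localize $G$ by
inverting $c!$. The kernel of the localization is finite, and its order
involves only primes $\leq c$. By Lazard's correspondence \cite{L}, the
localized group is a Lie ring with the Campbell--Hausdorff product, filtered by
the localized $N_j$. The linear extension of $\log$ sends
$(g_1-1)\cdots(g_s-1)$ to the sum of those terms of $\log(g_1\cdots g_s)$ that
involve every $g_i$. So it kills $I_k(G)$, and $\log g=0$. This proves the
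first assertion, and also the second when $k\leq2r$.

Let $k=2r+1$. The previous case, applied to $G/N_{2r}$, shows that $g$ lies in
the central subgroup $N_{2r}$. Let $\chi:N_{2r}\to\Q/\Z$ be any homomorphism.
The form $\chi([u,v])$ on $G/N_{r+1}$ is alternating and bilinear. By ordering
the factors of a cyclic decomposition, we write it as $b(u,v)-b(v,u)$ with $b$
bilinear. Give $G\times\Q/\Z$ the product
\[(u,p)(v,q)=(uv,\,p+q+b(u,v)).\]
The homomorphism $(u,p)\mapsto\chi(u)-p$ on $N_{2r}\times\Q/\Z$ kills all
commutators of this group. As $\Q/\Z$ is divisible, it extends to a
homomorphism $\Phi$ on the whole group. The function $\phi(u)=\Phi(u,0)$
satisfies $\phi((u-1)(v-1))=b(u,v)$. Thus $\phi$ kills all products
$(g_1-1)\cdots(g_s-1)$ with $s\geq3$, and those with $s=2$ and some
$g_i\in N_{r+1}$. These span $I_k(G)$. Hence $\chi(g)=\phi(g-1)=0$ for every
$\chi$, and $g=1$. $\Box$

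\st{Proof of Theorem 1.3.} By Lemma 2.1 it suffices to treat string links. The
group $S_k(m)$ is finitely generated, and the subgroups $F_j$ of $C_j$-trivial
classes form an N-series \cite[Theorem 5.4]{H}. The ideal $J_k$ maps into
$I_k(S_k(m))$ \cite[Proposition 6.10]{H}; see also \cite[Section 3]{Ma}. For
$j\leq4$, two string links with the same Kontsevich integral up to degree $j$
are $C_{j+1}$-equivalent \cite[Section 2]{MY1}. So $F_j/F_{j+1}$ is
torsion-free for $j\leq4$. Apply Lemma 2.2 with $r=5$. $\Box$

\head{3. Reversal of string links and Jacobi diagrams}

From now on string links have two strands, $x$ and $y$. Let $R$ be their
monoid ring over $\Z$, and put $\nu(U)=U-U^*$ for $U\in R$. We shall prove that
$\nu(R)\subset J_7$.

Put $A_n=J_n/J_{n+1}$. The class of $U\in J_n$ in $A_n$ is its {\it leading
term}. Jacobi diagrams of degree $n$ define elements that span $A_n$. They
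satisfy the AS, IHX and STU relations over $\Z$, and an isolated chord gives
zero \cite{BN}. Reversal acts on a diagram by reversing the order of the legs on
both strands and multiplying by $-1$ for each leg \cite{DK}. A diagram is
{\it mixed} if it has legs on both strands. Its number of {\it loops} is its
first Betti number. We use three elementary facts.

\smallskip
(D1) Reordering the legs of a connected diagram changes it by connected
diagrams with more loops and no more legs on either strand. Exchanging legs of
different components changes a diagram by diagrams with fewer components. So
products of connected diagrams span $A_n$.

(D2) By IHX, a connected diagram with a loop is a combination of diagrams in
which a prescribed leg is adjacent to a cycle. By STU, each of these is a
difference of connected diagrams with one loop fewer and one more leg on that
strand.

(D3) Suppose that two consecutive legs meet at a vertex whose third edge ends
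at a trivalent vertex $v$. We may replace the two legs by a single leg, and $v$
by a triangle. (Apply STU at the leg of the triangle, and then IHX.)

\smallskip
Let $c$ be the chord from $x$ to $y$. For a word $w$ in $x,y$, let $O(w)$ be
the wheel whose legs read $w$. Let $P(w)$ be the tree made of a path with legs
reading $w$ along it and with a pair of legs $x,y$ at each end. Put
$H=P(\emptyset)$. We write $b=[x,y]$ for a branch ending in such a pair. The
order of the legs along the strands is specified only when it matters.

\st{Lemma 3.1.} {\it Modulo diagrams with loops, the mixed trees of degrees
$3,4,5,6$ are spanned respectively by
\begin{gather*}
H;\qquad P(x),\ P(y);\qquad P(xx),\ P(xy),\ P(yy);\\
P(xxx),\ P(xyx),\ P(yxy),\ P(yyy).
\end{gather*}}
\noindent{\bf Proof.} By IHX it suffices to consider paths with legs attached.
If the two legs at one end lie on the same strand, use (D1) and (D3). The
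remaining trees are the $P(w)$, and reversing $w$ changes at most the sign.
Finally $P(xxy)-P(xyx)$ is, up to sign, the tree $[b,[b,b]]$ with a root on
$x$. Modulo loops, this tree is killed by $2$ (AS) and by $3$ (IHX). The same
holds with $x$ and $y$ exchanged. $\Box$

\medskip
The Kontsevich integral $Z$ identifies $A_n\otimes\Q$ with the rational space
of Jacobi diagrams. Reversal is trivial on this space for $n\leq6$, by
Bar-Natan's computations \cite{BN2} (see \cite[Remark 1.4]{MY2}). So the
rational algebra of diagrams is commutative in degrees $\leq6$.

Let $\lambda(\sigma)$ be $\log Z(\sigma)$, truncated above degree $6$. We write
it, using the inverse of the symmetrization map, as a sum of connected diagrams
with unordered legs. Extend $\lambda$ linearly to $R$. By commutativity,
$\lambda$ is additive on string links and vanishes on $J_1J_1$. The element
$\lambda(U)$ is the image of $Z(U)$ under a linear projection, also denoted by
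$\lambda$. This projection kills products, never increases the number of legs
on a strand, and never destroys a loop.

The one-loop diagrams with four or six unordered legs have as a basis the
wheels $O(w)$, with $w$ taken up to rotation and reflection. Those with five
legs vanish rationally. The three trees of degree $5$ in Lemma 3.1 are linearly
independent.

For a tree $D$, the one-loop part of $\lambda(D)$ is
$\frac12\sum\pm D_{ij}$. Here $\{i,j\}$ runs over the pairs of legs on a common
strand, and $D_{ij}$ joins them into one leg at a new vertex. If $D=P(w)$ and
$w$ is a palindrome, the pairs that are not fixed by the symmetry of $D$
contribute in twos. So, modulo integral combinations of wheels, the one-loop
parts are
\begin{equation}\tag{3.1}
\begin{array}{ll}
P(x):&\frac12\big(O(xxxy)+O(xyxy)\big),\\[1mm]
P(xxx):&\frac12\big(O(xbxb)+O(xxxyxy)+O(xxxxxy)\big),\\[1mm]
P(xyx):&\frac12\big(O(ybxb)+O(xyxyxy)+O(xxyxxy)\big).
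\end{array}
\end{equation}
Substituting $b=xy-yx$ gives
\begin{equation}\tag{3.2}
\begin{array}{l}
O(xbxb)=2O(xxyxxy)-2O(xxxyxy),\\[1mm]
O(ybxb)=2O(xxyyxy)-O(xyxyxy)-O(xxxyyy).
\end{array}
\end{equation}

We now introduce three kinds of linear operators on $R$. Each commutes with
reversal and maps $J_n$ into $J_{n+1}$.

\smallskip
(i) Multiplication by $a=\omega-1$. We have $Z(a)=e^c-1$.

(ii) $\varepsilon=t-1$, where $t$ gives the two ends of $x$ a full twist about
each other. Thus $t$ is the Dehn twist of the boundary sphere along the circle
midway between $x$ and $y$. On leading terms $\varepsilon$ acts by the operator
$E$ that adds, up to sign, a chord joining the two ends of $x$. With the
appropriate direction of twisting, STU gives
\begin{equation}\tag{3.3}
E(DD')=E(D)D'+D\,E(D')+\Omega(D,D'),
\end{equation}
where $\Omega(D,D')$ is the sum of all ways of joining an $x$-leg of $D$ to an
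$x$-leg of $D'$ by a new edge. In particular $\Omega(c,c)=H$. Associators begin
in degree $2$, so $Z(\varepsilon U)=(E+\frac12E^2+\cdots)Z(U)$, where the
omitted operators raise the degree by at least $3$.

(iii) $\Xi_i$ for $i\in\Z$. Given $\sigma$, call its second strand $e$, and add
a trivial strand $y$ beside it. Replace $e$ by a basic clasper whose edge
follows $e$ with framing $i$, and whose leaves are meridians of $y$ at the
bottom and at the top. Then $\Xi_i(\sigma)$ is the result of surgery along this
clasper, minus the string link $x\cup y$ before surgery. It raises the
filtration because it is a cabling followed by the difference across a crossing
change. There are similar operators with the roles of $x$ and $y$ exchanged.

\smallskip
We argue by induction. {\it Fix $d$ with $1\leq d\leq6$, and assume that
$\nu(R)\subset J_d$.} This is true for $d=1$. Call $U\in R$ {\it good} if
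$\nu(U)\in J_{d+1}$. Call a class in $A_n$ {\it good} if it is the leading term
of a good element of $J_n$. The images of the operators (i)--(iii) consist of
good elements. If $p,q$ are good, then so are $p^2$, $p^3$ and $pq+qp$. To
obtain $\nu(R)\subset J_{d+1}$, it suffices to show that all classes of degree
$\leq d$ are good.

\st{Lemma 3.2.} {\it Let $D$ be a diagram of degree $n\geq1$.

{\rm(1)} If $D=c$ or $D$ is not mixed, then $D$ is central, and $DD'$ is good
for every diagram $D'$, possibly empty.

{\rm(2)} If $D$ is connected and mixed, with at most two legs on one of the
strands, then $D$ is good.

{\rm(3)} If moreover $D$ has a loop and at most two legs on each strand, then
$D$ is the leading term of a good $U$ such that every term of degree $n+1$ in
$\lambda(U)$ has at most two legs on one of the strands.}

\st{Proof.} (1) For $c$ use (i). Every nonempty chord diagram on a circle is,
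up to sign, the plat closure of a diagram $E(D_0)$: cut the circle at the ends
of one chord. Consider the operator that applies $\varepsilon$, takes the plat
closure, and ties the result as a local knot in a given strand. It commutes
with reversal and raises the filtration. So a diagram that is not mixed is the
leading term of a good combination $K\in J_1$ of local knots. This $K$ is
central, and $\nu(KU)=K\nu(U)+\nu(K)U^*\in J_{d+1}$.

(2), (3) Suppose that $D$ has exactly two $y$-legs. Choose a path in $D$
between them, and regard the path as a strand $e$. This gives a Jacobi diagram
$D_0$ of degree $n-1$ on $x\cup e$. Expand $D_0$ into chord diagrams, and
realize these by singular string links with the blackboard framing. Perform the
construction (iii) with this framing. The result $U$ is a combination of
elements in the images of the $\Xi_i$, so it is good. A chord ending on $e$
gives the difference of two chords ending on the two sides of the band. By STU
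this is a chord ending on the edge between the two $y$-legs. Hence the leading
term of $U$ is $\pm D$.

The terms of degree $n+1$ in $Z(U)$ are of two kinds. Those of the first kind
arise, in the way just described, from the degree $n$ part of the Kontsevich
integral on $x\cup e$. They have two $y$-legs. Those of the second kind arise
from $D_0$ by doubling $e$ and adding two chords with all ends on $y$. They have
as many $x$-legs as $D$. This proves (2) and (3) in this case.

Suppose that $D$ has one $y$-leg. If $D$ has a loop, (D2) reduces it to the
previous case without changing the number of $x$-legs. If $D$ is a tree of
degree $\geq3$, two $x$-legs meet at a vertex, and (D1) and (D3) reduce it to
diagrams with loops. The trees of degree $\leq2$ are $c$ and $\pm Ec$. The
roles of $x$ and $y$ can be exchanged throughout. $\Box$

\st{Lemma 3.3.} {\it In degree $\leq6$, a product of two or more connected
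diagrams of positive degree is congruent, modulo good classes, to a combination
of the classes $\Omega(c,Q)$ with $Q$ connected and mixed, $\Omega(Ec,H)$ and
$\Omega(Ec,E^2c)$.}

\st{Proof.} By Lemma 3.2(1) we may assume that all factors are mixed and of
degree $\geq2$. They have degree $\leq4$, hence at most five legs, and they are
good by Lemma 3.2(2). The two mixed trees of degree $2$ are both $\pm Ec$, by
the four-term relation. So connected mixed diagrams of degree $2$ are multiples
of $Ec$. Those of degree $3$ are combinations of $H$ and $E^2c$, by Lemma 3.1,
(D2) and (D3).

The classes $H^2$ and $(Ec)^3$ are good, and exchanging two good factors only
changes the sign modulo good classes. It remains to treat $(Ec)Q$, and
$(E^2c)Q$ with $\deg Q=3$. Applying (3.3) to $cQ$ and $(Ec)Q$, we get, modulo
good classes,
\[(Ec)Q\equiv-\Omega(c,Q),\qquad
(E^2c)Q\equiv\Omega(c,EQ)-\Omega(Ec,Q).\quad\Box\]

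\st{Lemma 3.4.} {\it All classes of degree $\leq5$ are good.}

\st{Proof.} A connected diagram of degree $\leq5$ with three legs on each
strand is a tree of degree $5$. By Lemmas 3.1 and 3.2, the only connected
diagram left to consider is $P(xy)$. Twice this class is good, since
$P(xy)+P(xy)^*=2P(xy)$ modulo loops. Moreover
\begin{equation}\tag{3.4}
\Omega(c,H)=\pm2P(xy)\quad\mbox{modulo loops}.
\end{equation}
So all products of degree $\leq5$ are good, by Lemma 3.3. It is therefore enough
to find a good element of $J_5$ in whose $\lambda$ the coefficient of $P(xy)$ is
odd.

Put $p=\varepsilon a$ and $U_1=\varepsilon(ap)-p^2-a\,\varepsilon p$. This
element of $J_4$ is good. Its leading term is $\Omega(c,Ec)$, by (3.3). By (D3),
this is a diagram with a loop and two legs on each strand. Let $U_2$ be a good
element with the same leading term, chosen as in Lemma 3.2(3). Then $U_1-U_2$ is
a good element of $J_5$, and $P(xy)$ does not occur in $\lambda(U_2)$.

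We have $\lambda(U_1)=\lambda(\varepsilon(ap))$, and the degree $5$ part of
$Z(\varepsilon(ap))$ is
\[\tfrac12E^2(c\,Ec)+\tfrac12E\big(c^2Ec+c\,E^2c+c\,(2c\,Ec+H)\big).\]
Over $\Q$, the class $Ec$ is a multiple of a diagram with a loop. So only
$\frac12E(cH)$ contributes trees to $\lambda$. By (3.3) and (3.4), it contributes
$\pm P(xy)$. $\Box$

\medskip
Lemma 3.4 completes the induction for $d\leq5$. {\it From now on $d=6$.} For
$U\in R$, let $h_1,h_2,h_3,h_4$ be the coefficients in $\lambda(U)$ of
\[O(xxyyxy),\qquad O(xxxyyy),\qquad O(xxyxxy),\qquad O(yyxyyx).\]
Put $\delta=O(xxyyxy)-O(xxyyxy)^*\in A_6$. By (D1) and Lemma 3.2(2), this class
does not depend on the order of the legs.

\st{Lemma 3.5.} {\it We have $2\delta=0$. For $U\in J_6$, the numbers $h_1$ and
$h_2+h_3+h_4$ are integers, and the class of $\nu(U)$ in $A_6$ is a multiple of
$\delta$. If $h_2$ is an integer, this class is $h_1\delta$.}

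\st{Proof.} For $O=O(xxyyxy)$, the invariant class $O+O^*$ equals $2O$ modulo
diagrams with at most five legs. So $2\delta=0$.

First let the leading term of $U$ be a combination of connected diagrams. By
Lemma 3.1, we may take as generators the diagrams that are not mixed, the
diagrams with two or more loops, the wheels, and the four trees listed there.
Those with at most two legs on one strand are good. The others are
\[O(xxxyyy),\quad O(xyxyxy),\quad P(xyx),\quad P(yxy),\quad O(xxyyxy).\]
Each of the first four has a reflection symmetry. We order its legs so that the
reflection reverses the order on both strands, and the diagram is then invariant
under reversal. We take $P(yxy)$ to be $P(xyx)$ with the strands exchanged. So
$\nu(U)=j\delta$, where $j$ is the coefficient of $O(xxyyxy)$ in the leading
term.

By (3.1) and (3.2), the $h_i$ are integers on all generators, with these
exceptions: $h_2,h_3\in\frac12+\Z$ on $P(xyx)$, and $h_2,h_4\in\frac12+\Z$ on
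$P(yxy)$. These two trees have the same $h_1$. If $h_2(U)$ is an integer, the sum
of their coefficients is even, and so $h_1\equiv j\pmod2$. This proves the lemma
for connected diagrams.

Products are killed by $\lambda$, so it remains to show that they are good. By
Lemma 3.3 and the connected case, it suffices to check that $h_1$ is even and
$h_2$ is an integer on the classes listed in that lemma. For $\Omega(Ec,E^2c)$
both vanish. By (D3) and (3.4), $\Omega(Ec,H)$ is twice a one-loop diagram,
modulo diagrams with more loops.

Finally let $Q$ be connected and mixed, of degree $4$. By Lemma 3.1 and (3.1),
$\lambda(Q)$ has no tree part, its coefficient of $O(xxyy)$ is in $\Z$, and its
coefficient of $O(xyxy)$ is in $\frac12\Z$. Only these two wheels affect $h_1$
and $h_2$ of $\Omega(c,Q)$. Up to sign, the operation $\Omega(c,\cdot)$ replaces
each $x$-leg in turn by $[x,b]=xxy-2xyx+yxx$. It sends $O(xxyy)$ to twice an
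integral combination of wheels, and $O(xyxy)$ to
$\pm4\big(O(xxyyxy)-O(xyxyxy)\big)$. So $h_1$ and $h_2$ are both even. $\Box$

\head{4. Symmetric claspers and the one-loop part}

It remains to prove that $\delta=0$. All claspers in this section are simple,
connected graph claspers for the trivial string link, with leaves on both
strands. We identify a clasper with the result of surgery along it.

We recall the following from clasper calculus (\cite[Sections 4 and 8.2]{H},
\cite[Section 2]{MY2}). A clasper $g$ of degree $n$ lies in $F_n$, and the
leading term of $g-1$ is its underlying diagram, up to sign. Its class in
$F_n/F_{n+1}$ is unchanged by crossing changes and full twists of its edges. For
every $s\in F_n$, the leading term of $s-1$ is a combination of trees.

Let $F$ be the fundamental group of the complement of the trivial string link,
based on the axis between the strands. It is free on meridians $X,Y$. Write
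$\xi=X-1$ and $\eta=Y-1$, and let a bar denote the anti-automorphism of $\Z F$
that inverts group elements.

Let $g$ be a clasper in the shape of a wheel, and choose a direction of travel
round its cycle. At each node, the ordering (incoming edge, outgoing edge, leg)
orients the surface, and hence orients the leaf at the end of the leg. Let
$\mu_1,\dots,\mu_n$ be the oriented leaves. Each is $X^{\pm1}$ or $Y^{\pm1}$.
Reversing the direction of travel inverts all the $\mu_i$, and a half twist in a
leg inverts the corresponding one. The {\it word} of $g$ is
\[w(g)=\pm(\mu_1-1)\gamma_1\cdots(\mu_n-1)\gamma_n\in\Z F,\]
where the $\gamma_i\in F$ are the classes of the edges of the cycle. The sign is
changed by each half twist.

The next lemma is the string link version of the one-loop computation of
Garoufalidis and Kricker \cite{GK}, applied to claspers as in \cite{GL}. See
\cite{NSS} for an analogue for homology cylinders. We include the argument.

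\st{Lemma 4.1.} {\it There is a ring homomorphism
$\varphi:\Z F\to\Q\langle\!\langle x,y\rangle\!\rangle$, sending $X,Y$ to
group-like conjugates of $e^x,e^y$, with the following properties. If a clasper
$g$ has a loop, then $\lambda(g)$ has no tree part. If $g$ has at least two
loops, then $\lambda(g)$ has no one-loop part. If $g$ is a wheel, the one-loop
part of $\lambda(g)$ is $-O\big(\log(1+\varphi(w(g)))\big)$.}

\st{Proof.} Cut edges of $g$, inserting a small Hopf pair of leaves at each cut,
until a tree remains. Let $C_1,C_1'$ be the first pair. By Kirby moves in a
neighbourhood of the tree \cite{H,GL}, surgery along $g$ equals surgery along a
link $C=C_1\cup C_2$. Here $C_2$ is the product of a meridian of $C_1$ with the
iterated commutator of the other leaves prescribed by the tree. Both components
are null-homotopic in the complement of $x\cup y$. Their equivariant linking
matrix over $\Z F$ is
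\[W=\begin{pmatrix}0&1+w\\ 1+\bar w&*\end{pmatrix},\]
where $w$ is the equivariant linking number of $C_1$ with the commutator.

If $g$ has two or more loops, the commutator involves a leaf of the second Hopf
pair. This leaf is null-homotopic in the complement of $x\cup y\cup C_1$, so
$w=0$. If $g$ is a wheel, start with $C_1'$, which is a meridian of $C_1$, and go
round the cycle. At a node we take the commutator with the leaf, which multiplies
the linking number by $\pm(\mu_i-1)$. (This fixes, once and for all, the
convention by which the surface orients the leaf.) An edge multiplies it by its
class in $F$, and a half twist in the cycle multiplies it by $-1$. So $w=w(g)$.

Cut $C$ open to obtain a $4$-string link $T$. Its normalized Kontsevich integral,
written with unordered legs, is the exponential of a series of connected
diagrams. Each of them has a leg on $C$, because $x\cup y$ is trivial. By the
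theorem of Habegger and Masbaum \cite{HM}, the trees in this series record the
longitudes of $T$ under a Magnus expansion. The restriction of this expansion to
$F$ is our $\varphi$, and does not depend on $g$. As the $C_i$ are
null-homotopic, there is no tree with exactly one $C$-leg. The trees with two
$C$-legs record the parts of the longitudes that are linear in the meridians of
$C$. So they form the matrix $\varphi(W)$, up to conjugation by a diagonal
matrix.

The surgery formula \cite{BGRT,CHM} gives $Z(g)$ as follows. Remove the struts
with both ends on $C$, and glue the remaining $C$-legs in pairs using
$-W_0^{-1}$, where $W_0$ is the ordinary linking matrix. A connected diagram
glued from pieces with $l_i$ loops and $n_i$ legs on $C$ has
\[1+\sum_i\Big(l_i+\frac{n_i}2-1\Big)\]
loops. Every summand is nonnegative, and it is zero only for a tree with two
$C$-legs. So there are no trees, and the one-loop diagrams are the cycles of such
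trees. Their sum is
\[-\tfrac12\,O\big({\rm tr}\log(W_0^{-1}\varphi(W))\big).\]
The matrix $W_0^{-1}W$ is triangular, with diagonal entries $1+\bar w$ and $1+w$.
These contribute equally, by the reflection symmetry of wheels. Finally, in the
absence of trees, the logarithms for disjoint union and for stacking agree modulo
diagrams with two or more loops. $\Box$

\medskip
Call a connected diagram {\it symmetric} if it has an involution that reverses
the order of the legs on each strand, and whose fixed set consists of legs and
midpoints of edges. Such a diagram underlies a {\it symmetric clasper}, that is,
one invariant under the rotation. To construct it, put the fixed set on the
segment of the axis between the strands. Then embed the rest equivariantly, in
general position, in the region between the strands. A symmetric clasper $g$
satisfies $g^*=g$.

For a symmetric wheel embedded in this way, all the $\gamma_i$ are trivial. The
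rotation inverts $X$ and $Y$. Hence:

\smallskip
($\star$) {\it If the involution reverses the direction of the cycle, two leaves
exchanged by it have the same $\mu$. If it preserves the direction, they have
inverse $\mu$'s.}

\smallskip\noindent
By adding half twists to the legs symmetrically, we can prescribe $\mu$ on one
leaf of each orbit. We use the following symmetric claspers.

\smallskip
(a) The wheel $O(xyxy)$, with the involution that turns the cycle through $\pi$.
Its cycle encircles the axis. By ($\star$), we can take its word to be
$\pm\xi\eta\bar\xi\bar\eta$.

(b) The wheel $O(yxy)$, with the reflection that fixes the $x$-leg. This gives a
clasper $g_0$ with word $\pm\eta\xi\eta$. The edge opposite the $x$-leg crosses
the axis. Reroute this edge so that it passes in front of $x$, crosses the axis on
the far side of $x$, and returns behind $x$. The new clasper $g_1$ is again
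symmetric. By exchanging front and back and inserting a half twist on the axis,
if necessary, we arrange that $w(g_1)=w(g_0)X$ and $g_0^{-1}g_1\in F_4$.

(c) The mixed wheels with five legs. Up to exchanging $x$ and $y$, they are
$O(xxxxy)$, $O(xxxyy)$ and $O(xxyxy)$, and each has a reflection. By ($\star$),
we can take the word to be $\pm$ the corresponding monomial in $\xi,\eta$.

(d) Let $B(i,j)$ be the $\theta$-shaped diagram whose three edges carry one
$y$-leg, $i$ $x$-legs and $j$ $x$-legs. Then $B(2,0)$, $B(3,0)$ and $B(2,1)$ are
symmetric, under the reflection that exchanges the two branch vertices. The same
is true with $x$ and $y$ exchanged.

\smallskip
Every connected two-loop diagram with a single $y$-leg is a combination of the
$B(i,j)$. Indeed, IHX reduces it to $\theta$-shaped graphs with legs attached,
and then pushes the $x$-legs off the edge that carries the $y$-leg.

\st{Proposition 4.2.} {\it $\delta=0$.}

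\st{Proof.} We work in $S_7(2)$. The map $s\mapsto s-1$ is a homomorphism
$F_4\to J_4/J_7$. So the elements $s\in F_4$ for which $s-1$ is good form a
subgroup $\Gamma$. It contains the claspers (a), (c) and (d). It also contains
$g_0^{-1}g_1$, because $g_0^{-1}g_1-1\equiv g_1-g_0$ modulo $J_7$. Since
$w(g_0)^2$ and $w(g_1)^2$ agree in degree $6$, the one-loop part of
$\lambda(g_0^{-1}g_1)$ is $\pm O(\varphi(\xi\eta\xi\eta))$.

We have $\bar\xi=-\xi+\xi^2-\xi^3+\cdots$, and likewise for $\bar\eta$. So,
modulo terms of degree $7$,
\[\xi\eta\bar\xi\bar\eta-\xi\eta\xi\eta+\xi\eta\xi^2\eta+\xi\eta\xi\eta^2
=\xi\eta\xi^2\eta^2+\xi\eta\xi^3\eta+\xi\eta\xi\eta^3.\]
The four terms on the left are supplied by (a), (b) and (c). By Lemma 4.1, a
product of these elements and their inverses is an $s_0\in\Gamma$ such that
$\lambda(s_0)$ has no tree part and has one-loop part
\begin{equation}\tag{4.1}
O(xxyyxy)+O(xxxyxy)+O(yyyxyx).
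\end{equation}
We now correct $s_0$ inside $\Gamma$ until it lies in $F_6$. Deleting a strand
trivializes all the elements used, so their leading terms are combinations of
mixed diagrams.

\smallskip
{\it Degree $4$.} Express the leading term of $s_0-1$ by $P(x)$, $P(y)$, wheels
and diagrams with two or more loops. Its one-loop part vanishes, so by (3.1) the
coefficients of $P(x)$ and $P(y)$ are even. By AS and (D1), $2P(x)$ and $2P(y)$
are combinations of diagrams with loops. The wheels are independent, so only
diagrams with two or more loops remain. By (D2), these reduce to $B(2,0)$,
$B(1,1)$ and their images under the exchange of $x$ and $y$.

The reflection of $B(1,1)$ that fixes all the legs gives $B(1,1)=-B(1,1)$. The
image of $F_4$ in $A_4$ is $F_4/F_5$, by Theorem 1.3, and this group is
torsion-free. So $B(1,1)=0$. Multiplying $s_0$ by powers of the claspers (d), we
obtain $s_1\in\Gamma$ with $s_1-1\in J_5$. By Theorem 1.3, $s_1\in F_5$. The tree
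and one-loop parts are unchanged, by Lemma 4.1.

\smallskip
{\it Degree $5$.} The tree part of $\lambda(s_1)$ vanishes. By Lemma 3.1, the
leading term of $s_1-1$ is therefore a combination of the wheels (c), the diagrams
(d), and diagrams $D$ with at least two loops and at most two legs on each strand.

Any clasper $g$ realizing such a $D$ belongs to $\Gamma$. To see this, take a good
$U$ with the same leading term as $g-1$, as in Lemma 3.2(3). Then
$g-1-U\in J_6$. Lemmas 3.2(3) and 4.1 show that it has $h_1=h_2=0$, so it is good
by Lemma 3.5.

Multiplying $s_1$ by powers of these claspers and of the claspers (c) and (d), we
obtain $s_2\in\Gamma$ with $s_2-1\in J_6$. Only the claspers (c) alter the
one-loop part. A wheel with five legs vanishes rationally, so the conjugations in
$\varphi$ have no effect in degree $6$. Hence the one-loop part of such a clasper
is $\pm\frac12$ times the sum of the wheels obtained by doubling one letter:
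\[\begin{array}{ll}
O(xxxxy):&2O(xxxxxy)+\frac12O(xxxxyy),\\[1mm]
O(xxxyy):&\frac32O(xxxxyy)+O(xxxyyy),\\[1mm]
O(xxyxy):&O(xxxyxy)+O(xxyyxy)+\frac12O(xxyxxy),
\end{array}\]
and similarly with $x$ and $y$ exchanged.

\smallskip
{\it Degree $6$.} Let $n$ and $n'$ be the exponents with which the claspers
$O(xxyxy)$ and $O(yyxyx)$ were used in the last step. By (4.1), the element
$s_2-1$ has
\[h_1\equiv1+n+n'\ \ ({\rm mod}\ 2),\qquad h_2\in\Z,\qquad
h_3\in\tfrac n2+\Z,\qquad h_4\in\tfrac{n'}2+\Z.\]
By Lemma 3.5, $h_2+h_3+h_4$ is an integer. So $n+n'$ is even and $h_1$ is odd.
The same lemma gives $\nu(s_2-1)=h_1\delta=\delta$ in $A_6$. But $s_2-1$ is good,
and so $\delta=0$. $\Box$

\st{Proof of Theorem 1.2.} By Lemmas 3.4 and 3.5 and Proposition 4.2, all classes
of degree $\leq6$ are good. Hence $\sigma-\sigma^*\in J_7$ for every $\sigma$. By
Theorem 1.3, $\sigma$ and $\sigma^*$ are $C_7$-equivalent. $\Box$

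\st{Proof of Theorem 1.1.} By Theorem 1.2, in $S_7(2)$ we have
\[\sigma_1\sigma_2=(\sigma_1\sigma_2)^*=\sigma_2^*\sigma_1^*=\sigma_2\sigma_1.\]
So $S_k(2)$ is abelian for $k\leq7$. It is nonabelian for $k\geq8$, by
\cite[Theorem 1.2(2)]{MY2}. Lemma 2.1 carries both statements over to $G_k$.
$\Box$

\st{Proof of Corollary 1.4.} By \cite[Theorem 1.1]{Y}, $v_{(k_1,\dots,k_l)}$ is an
invariant of $C_k$-equivalence that determines all Vassiliev invariants of order
$\leq k-1$. So the first assertion follows from Theorem 1.3. By
\cite[Corollary 1.4]{Y}, $w_{(k_1,\dots,k_l)}$ is a complete invariant of
$C_k$-equivalence when $G_k$ is abelian. It is not complete when $G_k$ is
nonabelian, since it takes the same value on $f\#g$ and $g\#f$. Now apply
Theorem 1.1. $\Box$

\end{document}
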